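# The dispersion-managed NLS with a general dispersion map: sharp scattering criteria and self-similar blowup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_tu+\gamma(t)\Delta u+|u|^2u=0$ on $\mathbb R^3$ for an arbitrary locally integrable $\gamma$. We give necessary and sufficient conditions on $\gamma$ for the Strichartz estimates, and for a perturbative small-data scattering theory in $H^s$. We construct asymptotically self-similar blowup from $C_c^\infty$ data under a condition on $\gamma$ at a single time. We also determine which periodic $C^1$ maps give small-data scattering in $H^1$, and which give scattering for all data.

## 1. Introduction

Let $\gamma\in L^1_{\rm loc}(\mathbb R)$ be real, and put
$$\Gamma(t)=\int_0^t\gamma,\qquad U(t)=e^{i\Gamma(t)\Delta},\qquad U(t,t')=U(t)U(t')^{-1}.$$
By a solution of $i\partial_tu+\gamma(t)\Delta u+|u|^2u=0$ on $\mathbb R^3$ with $u(t_0)=u_0$ we mean a solution of
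$$u(t)=U(t,t_0)u_0+iD(|u|^2u)(t),\qquad DF(t)=\int_{t_0}^tU(t,t')F(t')\,dt'. \tag{1.1}$$
It *scatters* in $H^s$ if $U(t)^{-1}u(t)$ converges in $H^s$ as $t\to\pm\infty$. "Periodic" means 1-periodic, and then $\langle\gamma\rangle=\int_0^1\gamma$.

### Previous results

Murphy and Van Hoose [MV] call a periodic $\gamma$ *admissible* if $\gamma$ and $1/\gamma$ are bounded, $\gamma$ has finitely many discontinuities per period, and $\langle\gamma\rangle\ne0$. Following the local theory of [ASS], they proved:

1. the standard Strichartz estimates for admissible $\gamma$, except the double endpoint;
2. scattering of small $H^1$ data for admissible $\gamma$;
3. existence of blowup for piecewise constant $\gamma$.

Murphy and Zheng [MZ] recently proved the double endpoint, again for admissible $\gamma$. Admissibility excludes every continuous map that changes sign.

There are several related results. Vanishing coefficients were considered by Fanelli [F]. Chouk–Gubinelli [CG] and Robert [R] give sufficient conditions for local well-posedness in terms of the occupation measure of $\Gamma$. Lee, Lee and Roncal [LLR] prove Strichartz estimates with a Frostman measure in time. Virial arguments for oscillating coefficients appear in [O] and its references. For constant $\gamma$, Donninger and Schörkhuber [DS] constructed a self-similar solution, and Li [L] proved finite-codimensional stability of such solutions.

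### New results

For measurable $J\subset\mathbb R$ define
$$m_J(\delta)=\sup_{\tau\in\mathbb R}\big|\{t\in J:\tau\le\Gamma(t)\le\tau+\delta\}\big|,\qquad m=m_{\mathbb R}.$$
In dimension $d$ put $\nu(r)=d(\frac12-\frac1r)$. For $0<\alpha\le1$, call $(q,r)$ an *$\alpha$-pair* if
$$2\le q,r\le\infty,\qquad 2\alpha/q=\nu(r),\qquad (q,r)\ne(2,\infty).$$
The 1-pairs are the usual Strichartz pairs.

**Theorem 1 (Strichartz estimates).** *Let $d\ge1$, $0<\alpha\le1$ and $K=\sup_{\delta>0}\delta^{-\alpha}m_J(\delta)\in[0,\infty]$.*

*(i) For each $\alpha$-pair with $q<\infty$,*
$$\|U\|_{L^2\to L^q(J;L^r)}\asymp K^{1/q}.$$
*The lower bound also holds for the target $L_t^{q,\infty}L_x^{r,\infty}$.*

*(ii) Suppose $K<\infty$. For measurable $\kappa$ with $|\kappa|\le1$, let $T_\kappa F(t)=\int_J\kappa(t,t')U(t,t')F(t')\,dt'$. For all $\alpha$-pairs $(q,r)$ and $(\tilde q,\tilde r)$, including $q=\tilde q=2$,*
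$$\|T_\kappa F\|_{L^q(J;L^r)}\lesssim K^{1/q+1/\tilde q}\|F\|_{L^{\tilde q'}(J;L^{\tilde r'})}.$$
*The implicit constants depend only on $d$, $\alpha$ and the exponents.*

The upper bound in (i) is [LLR, Theorem 1.4] applied to the occupation measure. Part (ii) adapts Keel–Tao [KT] and contains the estimates of [MV] and [MZ, Theorem 1.1].

By (i), the standard estimates hold if and only if $m(\delta)\le K\delta$ for some finite $K$. This forces $|\Gamma'|\ge1/K$ wherever $\Gamma$ is differentiable. So if $\gamma$ is continuous and has a zero, they fail even in Lorentz form. For the standard exponents, this rules out the Lorentz modification suggested in [MV].

Scattering nevertheless survives, and our first main result says exactly when.

**Theorem 2 (small data).** *Let $s\ge\frac12$, $s\ne\frac32$, $\alpha=\max(\frac32-s,0)$ and $t_0\in\mathbb R$. The following are equivalent.*

*(a) $K:=\sup_{0<\delta\le1}\delta^{-\alpha}m(\delta)<\infty$.*

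*(b) There is a Lipschitz map $u_0\mapsto u$ from a ball about $0$ in $H^s$ to $C_b(\mathbb R;H^s)$ such that $u$ solves (1.1), is the smooth solution when $u_0$ is Schwartz, scatters in $H^s$, and satisfies*
$$\sup_t\|u(t)-U(t,t_0)u_0\|_{H^s}\lesssim\|u_0\|_{H^s}^3.$$

*(c) As $\|u_0\|_{H^s}\to0$ through Schwartz functions, the smooth solution satisfies $\|u(t)-U(t,t_0)u_0\|_{H^s}=o(\|u_0\|_{H^s})$, uniformly on its lifespan.*

*The ball in (b) may be taken of radius $c_sK^{-1/2}$.*

**Corollary 3.** *For periodic $\gamma$, condition (a) holds if and only if $\langle\gamma\rangle\neq0$ and $m_{[0,1]}(\delta)\lesssim\delta^\alpha$ for $\delta\le1$.*

*Suppose that $\langle\gamma\rangle\ne0$, that $\gamma\in C^k$, and that $k$ is the largest order of a zero of $\gamma$ (with $k=0$ if there is none). Then (a)–(c) hold exactly when*
$$s\ge\frac32-\frac1{k+1}.$$

For $\gamma=1+A\cos2\pi t$, the threshold is $\frac12$ if $|A|<1$, $\frac76$ if $|A|=1$, and $1$ if $|A|>1$. Thus a transversal change of sign makes $H^1$ the critical space, and scattering holds at that critical regularity.

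For blowup we use the following computer-assisted theorem.

**Theorem ([DS, Theorems 1.1 and 1.4]).** *There are $a>0$ and a nonzero smooth radial $Q$ on $\mathbb R^3$, with $|Q|\lesssim\langle x\rangle^{-1}$ and $|\nabla Q|\lesssim\langle x\rangle^{-2}$, such that*
$$\Delta Q-Q+ia(x\cdot\nabla Q+Q)+|Q|^2Q=0. \tag{1.2}$$

Put $\omega=1/(2a)$ and $\Psi(x)=(2a)^{-1/2}Q(x/\sqrt{2a})$. Then
$$\psi(t,x)=(-t)^{-1/2-i\omega}\Psi(x/\sqrt{-t}),\qquad t<0, \tag{1.3}$$
solves the equation with $\gamma\equiv1$.

**Theorem 4 (blowup).** *For each $\beta\in(0,1]$ there is $\varepsilon>0$ with the following property. Suppose $t_0<T$, $\gamma_0>0$, and*
$$\Big|\frac1{T-t}\int_t^T\gamma-\gamma_0\Big|\le\varepsilon\gamma_0\Big(\frac{T-t}{T-t_0}\Big)^\beta\qquad(t_0\le t<T). \tag{1.4}$$
*Then there is $u_0\in C_c^\infty$ whose smooth solution exists on $[t_0,T)$ and satisfies*
$$(T-t)^{1/2+i\omega}u\big(t,\sqrt{\gamma_0(T-t)}\,\cdot\big)\to\Psi\quad\text{in }\dot H^1\cap\dot H^2\quad\text{as }t\uparrow T.$$
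*In particular $\|\nabla u(t)\|_2\sim c(T-t)^{-1/4}$ with $c>0$.*

If $\gamma$ is Hölder continuous from the left at $T$ and $\gamma(T)>0$, then (1.4) holds for all $t_0$ close to $T$.

If only $\gamma\in W^{\beta,1}_{\rm loc}$ for some $\beta\in(0,1)$, the same is true for almost every $T$ with $\gamma(T)>0$. Indeed, by Fubini, $\int_{T-1}^T|\gamma(t)-\gamma(T)|(T-t)^{-1-\beta}dt<\infty$ for almost every $T$. Such a map may be unbounded and may change sign in every neighbourhood of $T$.

**Theorem 5 (classification).** *Let $\gamma\in C^1$ be periodic. At least one of the following cases occurs.*

*(A) $\langle\gamma\rangle=0$. Then no nonzero $H^1$ solution scatters.*

*(B) $\gamma(t_0)=\gamma'(t_0)=0$ for some $t_0$. Then for every $\epsilon>0$ some smooth solution has $\|u(t_0)\|_{H^1}\le\epsilon$ and $\|u(t_1)\|_{H^1}\ge1/\epsilon$, with $t_0<t_1<t_0+\epsilon$.*

*(C) Neither (A) nor (B) holds, and $\max\gamma>0$. Then small $H^1$ data scatter, and every $T$ with $\gamma(T)>0$ is the blowup time of some smooth solution.*

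*(D) $\gamma<0$ everywhere. Then all $H^1$ data give global solutions that scatter.*

We do not treat $s=\frac32$. Nor do we identify the sharp threshold on the data in case (C), the analogue of a problem raised in [MV].

## 2. Preliminaries

Equation (1.1) makes sense for any continuous $\Gamma$, which we call the *phase*. Adding a constant to $\Gamma$ does not change it.

Since $H^\sigma$ is an algebra for $\sigma>\frac32$, Schwartz data have a unique maximal solution that is continuous into every $H^\sigma$. This is the *smooth solution*. It continues as long as $\|u\|_\infty$ is bounded, because $\||u|^2u\|_{H^\sigma}\lesssim\|u\|_\infty^2\|u\|_{H^\sigma}$.

**Scaling.** If $u$ is a solution, then
$$v(t,x)=\lambda^{1/2}u(t_*+\lambda t,\ell x) \tag{2.1}$$
is a solution with phase $\tilde\Gamma(t)=\ell^{-2}\Gamma(t_*+\lambda t)+\text{const}$. If $\tilde J$ corresponds to $J$, then
$$\tilde m_{\tilde J}(\delta)=\lambda^{-1}m_J(\ell^2\delta),\qquad \|u\|_{\dot H^s}=\lambda^{-1/2}\ell^{3/2-s}\|v\|_{\dot H^s}. \tag{2.2}$$
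For $\ell\le1$ and $s\geq 0$, the last relation holds with $\le$ for the $H^s$ norms.

**Changing the phase.** Let
$$X=\{f\in L^6:\nabla f\in H^1\}=\dot H^1\cap\dot H^2,\qquad X^+=\{f\in L^6:\nabla f\in H^2\},$$
with norms $\|\nabla f\|_{H^1}$ and $\|\nabla f\|_{H^2}$. Both spaces embed in $L^\infty$ and are algebras, by the Leibniz rule and Sobolev embedding. The space $C_c^\infty$ is dense in $X$. The group $e^{i\tau\Delta}$ is unitary and strongly continuous on $X$, and
$$\|(e^{i\tau\Delta}-1)f\|_X\lesssim|\tau|^{1/2}\|f\|_{X^+}. \tag{2.3}$$
A solution in $C(I;X)$ with Schwartz data is the smooth solution, by uniqueness in $X$ and the continuation criterion.

**Lemma 6.** *Let $I=[t_1,t_2]$, and let $\phi\in C(I;X^+)$ be a solution with phase $\Lambda_0$. Let $\Lambda$ be another phase, and put $\eta=\|\Lambda-\Lambda_0\|_{L^\infty(I)}$. If $\eta$ and $\|h\|_X$ are small, the solution $v_h$ with phase $\Lambda$ and $v_h(t_1)=\phi(t_1)+h$ exists on $I$. In the norm of $C(I;X)$,*
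$$\|v_h-\phi\|\lesssim\|h\|_X+\eta^{1/2}, \tag{2.4}$$
$$\|v_h-v_{h'}-Z_\Lambda(h-h')\|\lesssim(\|h\|_X+\|h'\|_X+\eta^{1/2})\|h-h'\|_X. \tag{2.5}$$
*Here $z=Z_\Lambda f$ solves the real-linear equation*
$$z(t)=U_\Lambda(t,t_1)f+i\int_{t_1}^tU_\Lambda(t,t')V(t')z(t')\,dt',\qquad Vz=2|\phi|^2z+\phi^2\bar z,$$
*and $U_\Lambda$ is the propagator with phase $\Lambda$.*

*Proof.* By (2.3), replacing $\Lambda_0$ by $\Lambda$ in the Duhamel formula for $\phi$ creates an error $O(\eta^{1/2})$ in $X$. Gronwall's inequality and a continuity argument give existence, (2.4), and $\|v_h-v_{h'}\|\lesssim\|h-h'\|_X$.

Since $X$ is an algebra,
$$\big\||v_h|^2v_h-|v_{h'}|^2v_{h'}-V(v_h-v_{h'})\big\|\lesssim(\|v_h-\phi\|+\|v_{h'}-\phi\|)\|v_h-v_{h'}\|.$$
Another application of Gronwall gives (2.5). ∎

## 3. Proof of Theorem 1

**Lower bound.** Let $\varphi_\delta=\delta^{-d/4}e^{-|x|^2/\delta}$ and $f=e^{-i\tau\Delta}\varphi_\delta$, so that $\|f\|_2\asymp1$. If $\tau\le\Gamma(t)\le\tau+\delta$, then $|U(t)f|\gtrsim\delta^{-d/4}$ on $|x|\le\sqrt\delta$. Hence
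$$\|Uf\|_{L^{q,\infty}_tL^{r,\infty}_x}\gtrsim\delta^{-\alpha/q}\,|\{t\in J:\tau\le\Gamma(t)\le\tau+\delta\}|^{1/q}.$$
Take the supremum over $\tau$ and $\delta$.

**Non-endpoint upper bounds.** Rescale time so that $K=1$. Put
$$\mathcal B(F,G)=\iint_{J\times J}|\langle U(t,t')F(t'),G(t)\rangle|\,dt'\,dt=\sup_\kappa|\langle T_\kappa F,G\rangle|.$$
The second expression shows that bounds for $\mathcal B$ can be interpolated.

Let $2<q<\infty$. We have
$$\|U(t,t')\|_{L^{r'}\to L^r}\lesssim|\Gamma(t)-\Gamma(t')|^{-2\alpha/q}.$$
Since $K=1$, this kernel is bounded in $L^{q/2,\infty}(J)$ in either variable, uniformly in the other. The weak-type Schur test [Fo, Theorem 6.36] gives
$$\mathcal B(F,G)\lesssim\|F\|_{L^{q'}L^{r'}}\|G\|_{L^{q'}L^{r'}}. \tag{3.1}$$
For $q=\infty$ this is trivial.

By $TT^*$, (3.1) implies the upper bound in (i). Applying that bound to $U(t)^{-1}G(t)$ for each fixed $t$ gives
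$$\mathcal B(F,G)\lesssim\|F\|_{L^{q'}L^{r'}}\|G\|_{L^1L^2}. \tag{3.2}$$

**The endpoint.** Let $q=2$, so that $\nu(r)=\alpha$ and $r<\infty$. Let $\mathcal B_j$ be the part of $\mathcal B$ where $2^j\le|\Gamma(t)-\Gamma(t')|<2^{j+1}$. Level sets of $\Gamma$ in $J$ are null, so $\mathcal B=\sum_j\mathcal B_j$. We claim that
$$\mathcal B_j(F,G)\lesssim2^{j(\alpha-\nu(a)/2-\nu(b)/2)}\|F\|_{L^2L^{a'}}\|G\|_{L^2L^{b'}} \tag{3.3}$$
for $(1/a,1/b)$ near $(1/r,1/r)$.

The sets $J\cap\Gamma^{-1}([k2^j,(k+1)2^j))$ have measure at most $2^{j\alpha}$, and each interacts with at most five of them. By Cauchy–Schwarz we may assume that $F$ and $G$ are each supported in one such set.

Hölder in time and the dispersive estimate then give (3.3) for $a=b=\infty$. Hölder in time and (3.2) give it for $2\le a<r$, $b=2$, and symmetrically. The convex hull of these exponents contains $(1/r,1/r)$ in its interior, which proves the claim.

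Choose $a_\pm$ with $\nu(a_\pm)=\alpha\pm2\epsilon$, for a small $\epsilon>0$. Set
$$k_j(F)=\inf_{F=F_++F_-}\big(2^{-j\epsilon}\|F_+\|_{L^2L^{a_+'}}+2^{j\epsilon}\|F_-\|_{L^2L^{a_-'}}\big).$$
By (3.3), $\mathcal B_j(F,G)\lesssim k_j(F)k_j(G)$. The quantity $\|k_j(F)\|_{\ell^2}$ is an equivalent norm on
$$(L^2L^{a_+'},L^2L^{a_-'})_{1/2,2}=L^2L^{r',2}\supset L^2L^{r'}.$$
Summing in $j$ proves (3.1) for $q=2$. Then (i) and (3.2) follow as before.

Finally, interpolating (3.1) with (3.2) and using the symmetry of $\mathcal B$ gives (ii). ∎

## 4. Proof of Theorem 2

The implication (b)⇒(c) is immediate. When proving (a)⇒(b), we normalize $K=1$ by (2.1) with $\lambda=K$ and $\ell=1$. This also gives the stated radius.

### 4.1. Regular data

**Lemma 7.** *Let $\sigma>\frac32$, and let $J\ni t_0$ be an interval with $m_J(1)\le1$. Put $W=C_b(J;H^\sigma)\cap L^2(J;L^\infty)$ and $u_L=U(\cdot,t_0)u_0$. If $\|u_0\|_{H^\sigma}\le c_\sigma$, the solution exists on $J$, depends Lipschitz continuously on $u_0$, and satisfies*
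$$\||u|^2u\|_{L^1H^\sigma}+\|u-u_L\|_W\lesssim\|u_0\|_{H^\sigma}^3,\qquad \|u-u_L-iD(|u_L|^2u_L)\|_W\lesssim\|u_0\|_{H^\sigma}^5.$$
*All constants depend only on $\sigma$.*

*Proof.* We have $\|\langle\nabla\rangle^{-2\sigma}e^{i\tau\Delta}\|_{L^1\to L^\infty}\lesssim\langle\tau\rangle^{-3/2}$, and
$$\sup_t\int_J\langle\Gamma(t)-\Gamma(t')\rangle^{-3/2}dt'\lesssim1.$$
By $TT^*$ and Schur's test, $\|Uf\|_W\lesssim\|f\|_{H^\sigma}$. By Minkowski's inequality, $\|DF\|_W\lesssim\|F\|_{L^1H^\sigma}$. Also $\|u_1\bar u_2u_3\|_{L^1H^\sigma}\lesssim\prod\|u_i\|_W$.

The contraction principle gives the solution and the first bound. Inserting that bound into (1.1) gives the second. ∎

With $J=\mathbb R$, this proves (a)⇒(b) for $s>\frac32$.

### 4.2. Sufficiency for $\frac12\le s<\frac32$

The function $m$ may scale differently at small and large $\delta$. We therefore use different time exponents on the two scales. Let $J_n=\Gamma^{-1}([n,n+1))$, so that $|J_n|\le1$, and write
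$$\|u\|_{\ell^pL^qE}=\big\|\,\|u\|_{L^q(J_n;E)}\big\|_{\ell^p_n}.$$
Fix the exponents
$$\frac1r=\frac12-\frac\alpha6,\qquad b=\frac6\alpha,\qquad p=\frac4\alpha,\qquad a=\frac4{2-\alpha},\qquad\theta=\frac{3+\alpha}{3-\alpha}.$$
Then $(4,r)$ is an $\alpha$-pair, $1<\theta\le2<a$, and $\nu(b)\ge1$. Moreover
$$\frac1b=\frac1r-\frac s3,\qquad\frac1{r'}=\frac1r+\frac2b,\qquad\frac1{p'}=\frac1p+\frac2a,\qquad\frac1{b'}=\frac{3-\theta}2+\frac\theta b. \tag{4.1}$$
In particular $H^{s,r}\subset L^b$. Define
$$S^\sigma=L^\infty H^\sigma\cap\ell^pL^4H^{\sigma,r},\qquad N^\sigma=\ell^{p'}L^{4/3}H^{\sigma,r'},\qquad Y=\ell^aL^4L^b.$$

**Linear estimates.** We claim that
$$\|Uf\|_{S^\sigma}\lesssim\|f\|_{H^\sigma},\qquad\|DF\|_{S^\sigma}\lesssim\|F\|_{N^\sigma}, \tag{4.2}$$
$$\|Uf\|_Y\lesssim\|f\|_{H^s},\qquad\|DF\|_Y\lesssim\|F\|_{N^s}+\|F\|_{\ell^{a/\theta}L^1L^{b'}}. \tag{4.3}$$

For (4.2), observe that
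$$\|1_{J_n}T_\kappa1_{J_k}\|_{L^{4/3}L^{r'}\to L^4L^r}\lesssim\langle n-k\rangle^{-\alpha/2}. \tag{4.4}$$
If $|n-k|\le1$, this is Theorem 1 on $J=J_n\cup J_k$, where $m_J(\delta)\le2\delta^\alpha$ for all $\delta>0$. If $|n-k|\ge2$, it follows from the dispersive estimate and $|J_n|,|J_k|\le1$.

The discrete Hardy–Littlewood–Sobolev inequality now shows that $T_\kappa:N^0\to\ell^pL^4L^r$ is bounded. By $TT^*$ we obtain the homogeneous estimate and its dual. These bounds give (4.2), since $\langle\nabla\rangle^\sigma$ commutes with $U$.

For the first bound in (4.3), let $\mathcal U=U(t)\langle\nabla\rangle^{-s}$. The blocks
$$1_{J_n}\mathcal U\mathcal U^*1_{J_k}:L^{4/3}L^{b'}\to L^4L^b$$
are uniformly bounded, by (4.2) and Sobolev embedding. For $|n-k|\ge2$ they are $O(|n-k|^{-1})$, because $\nu(b)\ge1$. As $a>2$, we have $\langle n\rangle^{-1}\in\ell^{a/2}$. Young's inequality and $TT^*$ give the bound.

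For the second bound, use (4.4) and Sobolev embedding on neighbouring blocks, and the dispersive estimate on the others. This gives
$$\|DF\|_{L^4(J_n;L^b)}\lesssim\sum_{|k-n|\le1}\|F\|_{L^{4/3}(J_k;H^{s,r'})}+\sum_k\langle n-k\rangle^{-1}\|F\|_{L^1(J_k;L^{b'})}.$$
We have $\ell^{p'}\subset\ell^a$. Since $1<a/\theta<a$, convolution with $\langle n\rangle^{-1}$ maps $\ell^{a/\theta}$ to $\ell^a$. This proves (4.3).

**Nonlinear estimates.** The fractional Leibniz rule, Hölder's inequality and (4.1) give, for $\sigma\ge0$,
$$\|u_1\bar u_2u_3\|_{N^\sigma}\lesssim\sum_i\|u_i\|_{S^\sigma}\prod_{j\ne i}\|u_j\|_Y. \tag{4.5}$$
The last identity in (4.1) gives $\|f\|_{3b'}\le\|f\|_2^{1-\theta/3}\|f\|_b^{\theta/3}$. Since $|J_n|\le1$, it follows that
$$\|u_1\bar u_2u_3\|_{\ell^{a/\theta}L^1L^{b'}}\le\prod_i\|u_i\|_{L^\infty L^2}^{1-\theta/3}\|u_i\|_Y^{\theta/3}.$$
Thus $(u_1,u_2,u_3)\mapsto D(u_1\bar u_2u_3)$ is bounded on $S^s\cap Y$. For small $u_0\in H^s$, the contraction principle gives a global solution, Lipschitz dependence, and the cubic bound in (b).

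Put $F=|u|^2u\in N^s$. By (4.2),
$$\|U(t)^{-1}u(t)-U(t')^{-1}u(t')\|_{H^s}\lesssim\|1_{[t',t]}F\|_{N^s}.$$
Dominated convergence gives continuity in time and scattering.

Finally, let $u_0$ be Schwartz. By (4.2) and (4.5), the Picard iterates satisfy
$$\|u^{(k+1)}\|_{S^2}\le C\|u_0\|_{H^2}+C\|u_0\|_{H^s}^2\|u^{(k)}\|_{S^2}.$$
They are therefore bounded in $S^2$. Hence $u\in S^2$ and, as above, $u\in C(\mathbb R;H^2)$. So $u$ is the smooth solution. This proves (b).

### 4.3. Necessity: (c)⇒(a)

We test the cubic term of the Picard expansion, an idea going back to Bourgain [B]. Lemma 7 controls the remainder uniformly in $\Gamma$.

Fix a nonzero Schwartz function $\varphi$ with Fourier support in $1\le|\xi|\le2$. Put
$$c_0=\min_{0\le\tau\le1}\|e^{i\tau\Delta}\varphi\|_4^4>0.$$
Let $0<\delta\le1$, and let $J$ be a compact interval with endpoints $t_0$ and $t_1\ne t_0$.

Apply (2.1) with $t_*=t_0$, $\ell=\sqrt\delta$ and $\lambda=m_J(\delta)\in(0,\infty)$. Then $\tilde m_{\tilde J}(1)=1$. Choose the additive constant in $\tilde\Gamma$ so that
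$$|\{t\in\tilde J:0\le\tilde\Gamma(t)\le1\}|\ge\tfrac12.$$

Let $w(t)=e^{i\tilde\Gamma(t)\Delta}\varphi$, and let $v$ be the solution with $v(0)=\eta w(0)$. For small $\eta$, Lemma 7 with $\sigma=2$ shows that $v$ exists on $\tilde J$. At the other endpoint $\tilde t_1$ of $\tilde J$, it also gives
$$|\langle(v-\eta w)(\tilde t_1),w(\tilde t_1)\rangle|\ge\eta^3\int_{\tilde J}\|w\|_4^4\,dt-C\eta^5\ge\tfrac14c_0\eta^3.$$
Here $\eta>0$ is fixed, independently of $J$ and $\delta$.

Since $\|w(t)\|_{\dot H^{-s}}=\|\varphi\|_{\dot H^{-s}}<\infty$, we obtain $\|(v-\eta w)(\tilde t_1)\|_{\dot H^s}\ge c\|v(0)\|_{H^s}$. Undoing the scaling with (2.2) gives Schwartz data such that
$$\|u_0\|_{H^s}^2\le C\frac{\delta^{3/2-s}}{m_J(\delta)},\qquad\|u(t_1)-U(t_1,t_0)u_0\|_{H^s}\ge c\|u_0\|_{H^s},$$
with $c$ and $C$ independent of $J$ and $\delta$.

By (c), the $H^s$ norms of these data are bounded below. Hence $m_J(\delta)\lesssim\delta^{3/2-s}$ uniformly in $J$ and $\delta$. Letting $t_1\to\pm\infty$ and adding the two bounds gives $m(\delta)\lesssim\delta^{3/2-s}$ for $\delta\le1$.

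For $s<\frac32$ this is (a). For $s>\frac32$, take $\delta=1$. ∎

### 4.4. Proof of Corollary 3

We have $\Gamma(t+1)=\Gamma(t)+\langle\gamma\rangle$. If $\langle\gamma\rangle=0$, then $m\equiv\infty$. Otherwise an interval of length at most one meets boundedly many of the sets $\Gamma([n,n+1])$. In that case $m(\delta)\asymp m_{[0,1]}(\delta)$ for $\delta\le1$.

Under the second hypothesis, $[0,1]$ splits into finitely many intervals on which $\Gamma$ is monotone. On any subinterval of length $L$ we have $\int|\gamma|\gtrsim L^{k+1}$. Hence $m_{[0,1]}(\delta)\lesssim\delta^{1/(k+1)}$. Taylor expansion at a zero of order $k$, or at any point if $k=0$, gives the reverse inequality. ∎

## 5. Proof of Theorem 4

We compare the solution with (1.3) on successive dyadic scales. Such an argument would normally use local smoothing, which can fail here: condition (1.4) allows $\gamma$ to vanish on intervals accumulating at $T$. Lemma 9 is the substitute.

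### 5.1. Regularity of the profile

**Lemma 8.** $Q\in X^+$.

*Proof.* Write $w(r)=rQ(r)$. As $r\to\infty$, we have $w=O(1)$ and $w'=O(r^{-1})$. Equation (1.2) reads
$$w''+iarw'=f,\qquad f:=w-r^{-2}|w|^2w.$$
Put $y=w'-f/(iar)$. Then $y\to0$ and $w''=-iary$. Also
$$f=w+O(r^{-2}),\qquad f'=y+\frac w{iar}+O(r^{-3}).$$
Differentiating $y$ gives, with $c=a^{-2}+(ia)^{-1}$,
$$y'+\Big(iar+\frac1{iar}\Big)y=\frac{cw}{r^2}+O(r^{-4}).$$
Hence $y_1=y-cw/(iar^3)$ satisfies the same equation with right side $O(r^{-4})$. The integrating factor has modulus one and $y_1\to0$, so $y_1=O(r^{-3})$.

It follows that $w''=O(r^{-2})$, and then $w'''=f'-iaw'-iarw''=O(r^{-1})$. Since $\Delta Q=w''/r$ and $Q$ is smooth, we get $\Delta Q\in H^1$. Together with $\nabla Q\in L^2$ and $Q\in L^6$, this proves the lemma. ∎

### 5.2. The map from one scale to the next

Let $I=[-1,-\frac14]$ and
$$Rf(x)=2^{-1-2i\omega}f(x/2).$$
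Then $\|R\|_{X\to X}\le2^{-1/2}$ and $R\psi(-\frac14)=\psi(-1)=\Psi$.

By Lemma 8, we may apply Lemma 6 on $I$ with $\phi=\psi$ and $\Lambda_0(t)=t$. Regard $X$ as a real Hilbert space, and define
$$\Phi_\Lambda(h)=Rv_h(-\tfrac14)-\Psi,\qquad A_\Lambda=RU_\Lambda(-\tfrac14,-1),\qquad B_\Lambda f=R(Z_\Lambda f)(-\tfrac14)-A_\Lambda f.$$
Write $A=A_{\Lambda_0}$ and $B=B_{\Lambda_0}$. Note that $\|A_\Lambda\|\le2^{-1/2}$ for every $\Lambda$.

**Lemma 9.** *$B$ is compact, and $\|B_\Lambda-B\|\to0$ as $\Lambda\to\Lambda_0$ uniformly on $I$.*

*Proof.* It suffices to prove the following:
$$\Lambda_k\to\Lambda_0\text{ uniformly},\quad f_k\rightharpoonup f\text{ in }X\quad\Longrightarrow\quad B_{\Lambda_k}f_k\to Bf. \tag{5.1}$$
Indeed, taking $\Lambda_k=\Lambda_0$ gives compactness. Norm convergence then follows by contradiction, using weak compactness of the unit ball.

For constant $f_k=f$, (5.1) follows from strong continuity of $e^{i\tau\Delta}$ and Gronwall's inequality. We may therefore assume $f=0$. Write $U_k(t)=U_{\Lambda_k}(t,-1)$. By Gronwall,
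$$\|B_{\Lambda_k}f_k\|_X\lesssim\int_I\|V(t)U_k(t)f_k\|_X\,dt.$$

The coefficients of $V$ lie in $C(I;X)$. They can be approximated there by finite sums $\sum c_j(t)\chi_j(x)$ with real $\chi_j\in C_c^\infty$. Since $X$ is an algebra, it is enough to show that $\int_I\|\chi U_k(t)f_k\|_X\,dt\to0$ for real $\chi\in C_c^\infty$.

For each $t$ we have $U_k(t)f_k\rightharpoonup0$ in $X$, so $U_k(t)f_k\to0$ in $H^1_{\rm loc}$ by Rellich's theorem. By dominated convergence, only the terms with two derivatives on $f_k$ remain. These have the form
$$F_k(t)=\chi U_k(t)g_k,\qquad g_k\rightharpoonup0\text{ in }L^2.$$

Put $H_k=\int_IU_k(t)^{-1}\chi F_k(t)\,dt$. Then $\|F_k\|_{L^2_{t,x}}^2\le\|g_k\|_2\|H_k\|_2$, and
$$\|H_k\|_2^2=\iint_{I\times I}\big\langle\chi e^{i(\Lambda_k(t)-\Lambda_k(t'))\Delta}\chi F_k(t'),F_k(t)\big\rangle\,dt'\,dt.$$
The integrand is uniformly bounded. Fix $t\ne t'$. The explicit Schrödinger kernel shows that $\chi e^{i(\Lambda_k(t)-\Lambda_k(t'))\Delta}\chi$ converges in Hilbert–Schmidt norm to $\chi e^{i(t-t')\Delta}\chi$. Since $F_k(t')\rightharpoonup0$, the integrand tends to zero.

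Dominated convergence gives $H_k\to0$, and hence $F_k\to0$ in $L^2_{t,x}$. ∎

### 5.3. A linear difference equation

Apply (2.1) with $t_*=T$, $\lambda=T-t_0$ and $\ell^2=\gamma_0\lambda$. We may then assume that $t_0=-1$, $T=0$ and
$$|\Gamma(t)-t|\le\varepsilon|t|^{1+\beta}\qquad(-1\le t\le0).$$
For $n\ge0$ put $\Gamma_n(t)=4^n\Gamma(4^{-n}t)$. Then
$$\|\Gamma_n-\Lambda_0\|_{L^\infty(I)}\le\varepsilon4^{-n\beta}. \tag{5.2}$$
Set $A_n=A_{\Gamma_n}$ for $n\ge0$, and $A_n=A$ for $n<0$.

Let $L=A+B$. By Lemma 9 and the analytic Fredholm theorem, the spectrum of its complexification in $|z|>2^{-1/2}$ consists of isolated eigenvalues of finite multiplicity. Choose
$$\max(2^{-1/2},2^{-\beta})<\rho<1$$
so that the circle $|z|=\rho$ misses the spectrum. Let $P$ be the Riesz projection for $|z|>\rho$. It is real and has finite rank. There are $\rho_-<\rho<\rho_+$ such that
$$\|L^j(1-P)\|\lesssim\rho_-^j,\qquad\|L^{-j}P\|\lesssim\rho_+^{-j}\qquad(j\ge0), \tag{5.3}$$
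where the inverse is taken on $\operatorname{Ran}P$.

Let $\mathcal X$ be the space of sequences $(h_n)_{n\in\mathbb Z}$ in $X$ with finite norm $\sup_n\rho^{-n}\|h_n\|_X$. Define
$$(\mathcal Th)_n=h_{n+1}-(A_n+B)h_n.$$

**Lemma 10.** *There is $M$, depending only on $\beta$, such that $\mathcal T$ is invertible on $\mathcal X$ and $\|\mathcal T^{-1}\|\le M$ whenever $\varepsilon$ is small enough.*

*Proof.* Let $\mathcal T_0$ be the operator obtained by replacing every $A_n$ by $A$. By (5.3), it has the bounded two-sided inverse
$$(\mathcal T_0^{-1}f)_n=\sum_{j\ge0}L^j(1-P)f_{n-1-j}-\sum_{j\ge0}L^{-j-1}Pf_{n+j}.$$

The differences $A_n-A$ need not be small in norm, so we factor $\mathcal T$. The operator $h\mapsto(h_{n+1}-A_nh_n)_n$ has the inverse
$$(\mathcal Gf)_n=\sum_{j\ge0}A_{n-1}\cdots A_{n-j}f_{n-1-j}.$$
The $j$th term has norm $O((2^{-1/2}/\rho)^j)$ on $\mathcal X$. Letting $B$ act termwise, we have
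$$\mathcal T=\mathcal G^{-1}(1-\mathcal GB),\qquad\mathcal T_0=\mathcal G_0^{-1}(1-\mathcal G_0B),$$
where $\mathcal G_0$ is defined with $A$ in place of $A_n$. In particular $1-\mathcal G_0B$ is invertible.

Each $A_n$ equals $Re^{i\tau_n\Delta}$ with $|\tau_n-\frac34|\le2\varepsilon$. For fixed $j$, therefore, $A_{n-1}\cdots A_{n-j}\to A^j$ strongly as $\varepsilon\to0$, uniformly in $n$ and $\Gamma$. Since $B$ is compact, $A_{n-1}\cdots A_{n-j}B\to A^jB$ in norm, with the same uniformity.

Summing in $j$ gives $\|\mathcal GB-\mathcal G_0B\|\to0$. A Neumann series completes the proof. ∎

### 5.4. Construction of the solution

For $n\ge0$ put
$$G_n(h)=\Phi_{\Gamma_n}(h)-(A_n+B)h.$$
By (2.4) and (5.2),
$$\|G_n(0)\|_X\le C\varepsilon^{1/2}2^{-n\beta}\le C\varepsilon^{1/2}\rho^n.$$
By (2.5), the Lipschitz constant of $G_n$ on a small ball $\|h\|_X\le r_0$ is at most
$$C(r_0+\varepsilon^{1/2})+\|B_{\Gamma_n}-B\|.$$
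Using Lemma 9, choose $r_0$ and then $\varepsilon$ so that this is at most $1/(2M)$, and so that $C\varepsilon^{1/2}\le r_0/(2M)$.

We use the index $n=-1$ to make the data compactly supported. The idea of localizing the unstable directions appears in [L]. By density of $C_c^\infty$ in $X$, choose:

- $g\in X$ with $\Psi+g\in C_c^\infty$ and $\|g\|_X\le r_0/(2M)$;
- a linear map $E:\operatorname{Ran}P\to C_c^\infty$ with $\|(E-1)PL\|\le1/(2M)$.

Set $G_{-1}(h)=g+(E-1)PLh$, and $G_n=0$ for $n\le-2$.

The map $h\mapsto\mathcal T^{-1}\big((G_n(h_n))_n\big)$ sends the closed ball of radius $r_0$ in $\mathcal X$ to itself, and has Lipschitz constant at most $\frac12$. Its fixed point satisfies
$$h_{n+1}=\Phi_{\Gamma_n}(h_n),\qquad\|h_n\|_X\le r_0\rho^n\qquad(n\ge0). \tag{5.4}$$

For $n\le-2$ we have $h_{n+1}=Lh_n$. Thus, as $j\to\infty$,
$$\|(1-P)h_{-1}\|_X=\|L^j(1-P)h_{-1-j}\|_X\lesssim(\rho_-/\rho)^j\to0.$$
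So $h_{-1}\in\operatorname{Ran}P$. The equation at $n=-1$ then gives $h_0=g+ELh_{-1}$. Consequently
$$u_0:=\Psi+h_0\in C_c^\infty.$$

For $n\ge0$, let $v_n$ be the solution on $I$ with phase $\Gamma_n$ and data $\Psi+h_n$. Define
$$u(t,x)=2^{n(1+2i\omega)}v_n(4^nt,2^nx),\qquad-4^{-n}\le t\le-4^{-n-1}.$$
By (5.4), $v_{n+1}(-1)=Rv_n(-\frac14)$, so the pieces agree at their common endpoints. Hence $u\in C([-1,0);X)$ is a solution with phase $\Gamma$ and data $u_0$. It is therefore the smooth solution.

By (2.4), $\|v_n-\psi\|_{C(I;X)}\lesssim\rho^n$. On the $n$th time interval this gives
$$\big\|(-t)^{1/2+i\omega}u(t,\sqrt{-t}\,\cdot)-\Psi\big\|_X\lesssim\rho^n.$$
Undoing the normalization and multiplying by a constant of modulus one proves Theorem 4. ∎

## 6. Proof of Theorem 5

If $\max\gamma=0$, then (B) holds at a maximum point. So the four cases are exhaustive. Case (C) follows from Corollary 3 and Theorem 4.

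**Case (A).** Here $\Gamma$ is periodic. Let $u$ be a solution, continuous in $H^1$, and suppose $v(t)=U(t)^{-1}u(t)\to u_+$ in $H^1$. We have $v'=iU^{-1}(|u|^2u)$ in $L^2$, which also shows that $\|u(t)\|_2$ is constant.

As $n\to\infty$, $u(n+t)\to U(t)u_+$ in $H^1$, uniformly for $t\in[0,1]$. Hence
$$0=\lim_n\langle v(n+1)-v(n),u_+\rangle=i\int_0^1\|U(t)u_+\|_4^4\,dt.$$
So $u_+=0$, and conservation of mass gives $u=0$.

**Case (B).** We use the small-dispersion method of Christ, Colliander and Tao [CCT]. Fix $\varphi\in C_c^\infty$ with $\|\varphi\|_{H^1}=1$. The function $\phi(t)=\varphi e^{it|\varphi|^2}$ is a solution with phase $0$, and $\|\nabla\phi(t)\|_2\to\infty$. Choose $t'>0$ with $\|\nabla\phi(t')\|_2\ge2\epsilon^{-2}$.

Apply (2.1) with $t_*=t_0$ and $\ell=\epsilon^2\lambda$. Since $\Gamma(t)-\Gamma(t_0)=o(|t-t_0|^2)$, the rescaled phase
$$\epsilon^{-4}\lambda^{-2}\big(\Gamma(t_0+\lambda t)-\Gamma(t_0)\big)$$
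tends to zero uniformly on $[0,t']$ as $\lambda\to0$.

By Lemma 6, for small $\lambda$ the solution $v$ with $v(0)=\varphi$ exists on $[0,t']$ and has $\|\nabla v(t')\|_2\ge\epsilon^{-2}$. Since $\lambda^{-1/2}\ell^{1/2}=\epsilon$, (2.2) gives
$$\|u(t_0)\|_{H^1}\le\epsilon,\qquad\|\nabla u(t_0+\lambda t')\|_2\ge1/\epsilon.$$
Take $\lambda$ small enough that also $\lambda t'<\epsilon$.

**Case (D).** We use only that $\gamma$ is Lipschitz and $-C\le\gamma\le-c<0$. Put $\tau=\Gamma(t_0)-\Gamma(t)$ and $v(\tau)=\overline{u(t)}$. Then
$$i\partial_\tau v+\Delta v=g(\tau)|v|^2v,\qquad g(\tau)=1/|\gamma(t)|,$$
and $g$ is positive, bounded and Lipschitz.

The usual subcritical $H^1$ theory applies, with a lifespan depending only on the $H^1$ norm. It justifies the calculations below by approximation. Mass is conserved, and
$$\mathcal E=\tfrac12\|\nabla v\|_2^2+\tfrac g4\|v\|_4^4\qquad\text{satisfies}\qquad\mathcal E'=\tfrac14g'\|v\|_4^4. \tag{6.1}$$

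The interaction Morawetz argument of [CKSTT] does not differentiate $g$. To see this, put $\varrho=|v|^2$ and $j=\operatorname{Im}(\bar v\nabla v)$. Then
$$\partial_\tau\varrho=-2\operatorname{div}j,\qquad\partial_\tau j_k=-2\partial_l\operatorname{Re}(\partial_k\bar v\,\partial_lv)+\tfrac12\partial_k\Delta\varrho-\tfrac g2\partial_k(\varrho^2).$$
Let $\mathcal M=\iint\frac{x-y}{|x-y|}\cdot j(x)\varrho(y)\,dx\,dy$, and let $H_{kl}\ge0$ be the Hessian matrix of $|x|$. We obtain
$$\mathcal M'=2\iint H_{kl}(x-y)\big[\operatorname{Re}(\partial_k\bar v\,\partial_lv)(x)\varrho(y)-j_k(x)j_l(y)\big]+4\pi\|v\|_4^4+g\iint\frac{\varrho(x)^2\varrho(y)}{|x-y|}.$$
The first term is nonnegative, by symmetrizing in $x,y$ and applying Cauchy–Schwarz. The last term is nonnegative because $g>0$.

Also $|\mathcal M|\le\|v\|_2^3\|\nabla v\|_2$. Therefore, on any compact interval $I\ni0$ in the lifespan,
$$\int_I\|v\|_4^4\,d\tau\lesssim\|u_0\|_2^3\big(\sup_I\mathcal E\big)^{1/2}. \tag{6.2}$$
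Combining (6.1) and (6.2) gives
$$\sup_I\mathcal E\le\mathcal E(0)+C\|g'\|_\infty\|u_0\|_2^3\big(\sup_I\mathcal E\big)^{1/2}.$$
So $\mathcal E$ is bounded independently of $I$. The solution is global, and
$$v\in L^\infty H^1\cap L^4L^4\subset L^6L^{9/2}.$$

The pair $(3,\frac{18}5)$ is a standard Strichartz pair, and
$$\|g|v|^2v\|_{L^{3/2}W^{1,18/13}}\lesssim\|v\|_{L^6L^{9/2}}^2\|v\|_{L^3W^{1,18/5}}.$$
Split $\mathbb R$ into finitely many intervals on which $\|v\|_{L^6L^{9/2}}$ is small. The Strichartz estimates then give $v\in L^3(\mathbb R;W^{1,18/5})$. The same bound shows that $e^{-i\tau\Delta}v(\tau)$ is Cauchy in $H^1$ as $\tau\to\pm\infty$. Conjugating gives scattering for $u$. ∎
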